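\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\POO}{(P\overline{\overline{\Omega}})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Invariants and shifted fundamental solutions]{A short proof of the
characterization of linear topological invariants by shifted fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Debrouwere and Kalmes. It describes, through
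shifted fundamental solutions, the surjective constant coefficient differential
operators whose smooth kernel has $(\Omega)$, or whose distributional kernel has
$(P\Omega)$ or $\POO$. All three parts come from one observation: local zero
solutions and translates of a fixed fundamental solution are obtained from each
other by convolution with distributions of small support, and such convolutions do
not raise the cost of approximation. Neither the derived projective limit functor
nor the earlier description of surjectivity by shifted fundamental solutions is used.
\end{abstract}

\maketitle

\section{Introduction}

Meise, Taylor and Vogt \cite{MTV90} showed that shifted fundamental solutions, that
is, solutions of $P(D)E=\delta_\xi$, decide whether a constant coefficient operator
$P(D)$, $D=-i\partial$, has a continuous linear right inverse on $\E(X)$ or
$\D'(X)$, where $X\subseteq\R^d$ is open. Criteria of this kind for surjectivity are
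due to Frerick and Wengenroth \cite{FW04,W11} and, for real analytic functions, to
Langenbruch \cite{L04}.

Once $P(D)$ is surjective, solvability with parameters depends on the kernels
\[
\E_P(X)=\{f\in\E(X)\,|\,P(D)f=0\},\qquad \D'_P(X)=\{f\in\D'(X)\,|\,P(D)f=0\}.
\]
For distributional parameters the relevant invariants are $(\Omega)$ and $(P\Omega)$
\cite{V83,BD06}, and for real analytic parameters it is $\POO$ \cite{D10}. The
condition $(\Omega)$ is known for convex sets \cite{P80,DK23}, for elliptic operators
\cite{V83} and, by recent work of Cia\'s and Kalmes \cite{CK26}, for surjective
semi-elliptic operators. It does not follow from surjectivity alone \cite{K12}.

Debrouwere and Kalmes \cite{DK} joined these two lines of research by expressing all
three invariants through shifted fundamental solutions. The purpose of this note is
to give a simpler proof of their theorem.

To formulate it, let $\N=\{0,1,2,\ldots\}$. If $Y\subseteq\R^d$ is open and bounded,
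$\D_{\overline Y}$ stands for the test functions supported in $\overline Y$, and for
$N\in\N$ we put
\begin{gather*}
\|f\|_{\overline Y,N}=\max_{x\in\overline Y,\,|\alpha|\le N}|f^{(\alpha)}(x)|,\\
\|f\|^*_{\overline Y,N}=\sup\{|\langle f,\varphi\rangle|\,|\,
\varphi\in\D_{\overline Y},\ \|\varphi\|_{\overline Y,N}\le1\}.
\end{gather*}
An exhaustion of $X$ is a sequence of bounded open sets $X_n$ with
$\overline{X_n}\subseteq X_{n+1}$ and $\bigcup_nX_n=X$.

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{thm:main}
Let $(X_n)_{n\in\N}$ be an exhaustion of the open set $X\subseteq\R^d$ and let
$P\in\C[\xi_1,\ldots,\xi_d]$.
\begin{itemize}
\item[(a)] The condition
\begin{equation}\label{eq:Omega}
\begin{gathered}
\forall n\in\N\ \exists m\ge n,\,N\in\N\ \forall k\ge m,\,
\xi\in X\setminus\overline{X_m}\ \exists K\in\N,\,s,C>0\\
\forall\varepsilon\in(0,1)\ \exists E_{\xi,\varepsilon}\in\D'(\R^d):\quad
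P(D)E_{\xi,\varepsilon}=\delta_\xi\text{ in }X_k,\\
\|E_{\xi,\varepsilon}\|^*_{\overline{X_n},N}\le\varepsilon,\qquad
\|E_{\xi,\varepsilon}\|^*_{\overline{X_k},K}\le C\varepsilon^{-s}
\end{gathered}
\end{equation}
holds if and only if $P(D)$ is surjective on $\E(X)$ and $\E_P(X)$ has $(\Omega)$.
\item[(b)] The condition
\begin{equation}\label{eq:POmega}
\begin{gathered}
\forall n\in\N\ \exists m\ge n\ \forall k\ge m,\,N\in\N,\,
\xi\in X\setminus\overline{X_m}\ \exists K\in\N,\,s,C>0\\
\forall\varepsilon\in(0,1)\ \exists E_{\xi,\varepsilon}\in\D'(\R^d)\cap
C^N(\overline{X_n}):\quad P(D)E_{\xi,\varepsilon}=\delta_\xi\text{ in }X_k,\\
\|E_{\xi,\varepsilon}\|_{\overline{X_n},N}\le\varepsilon,\qquad
\|E_{\xi,\varepsilon}\|^*_{\overline{X_k},K}\le C\varepsilon^{-s}
\end{gathered}
\end{equation}
holds if and only if $P(D)$ is surjective on $\D'(X)$ and $\D'_P(X)$ has $(P\Omega)$.
\item[(c)] Condition \eqref{eq:POmega}, with ``$\,\forall s>0\ \exists K\in\N,C>0$''
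in place of ``$\,\exists K\in\N,s,C>0$'', holds if and only if $P(D)$ is surjective
on $\D'(X)$ and $\D'_P(X)$ has $\POO$.
\end{itemize}
\end{theorem}

The only earlier proof we know of is that of \cite{DK}. It consists of four
constructions, one for each implication in (a) and (b), each with its own estimates.
It also relies on the description of surjectivity by the vanishing of $\Proj^1$, on a
criterion for $(\Omega)$ in projective limits \cite[Lemma 2.4]{DK23}, and on
Wengenroth's theorem \cite{W11}. In the necessity part of (b) and (c), that theorem
supplies fundamental solutions which are already of class $C^N$ on $\overline{X_n}$.

We use none of these three results. Fix one fundamental solution $F$, with translates
$F_\xi$. The conditions \eqref{eq:Omega} and \eqref{eq:POmega} say that $F_\xi$ can be
approximated on $X_n$, up to $\varepsilon$, by zero solutions in $X_k$ of size
$\varepsilon^{-s}$. The invariants say the same about bounded sets of zero solutions.
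Such approximations can be added, and convolved with distributions of small support,
without changing $s$. So it is enough to write each kind of object in terms of the
other:
\[
f=\sum_jF_{\xi_j}*g_j,\qquad F_\xi=(F_\xi*\mu_1)*\nu_1+(F_\xi*\mu_2)*\nu_2.
\]
In the second formula the $\mu_i$ gain any prescribed number of derivatives, positive
or negative, and the $\nu_i$ lose the same number. For (a) we smooth, approximate and
then differentiate. For (b) and (c) we differentiate, approximate and then smooth, so
that the $C^N$-regularity comes from $(P\Omega)$ itself.

The first formula is the cut-off and translation device from the sufficiency proofs
in \cite{DK}, and the mollification in our sufficiency proof for (a) follows
\cite{DK23,DK}. The second formula is a form of Schwartz's parametrix method
\cite[Chapter VI]{S66}. The open mapping and Mittag-Leffler arguments that connect
local and global solutions are classical; cf.\ \cite{M56,W03}. Our contribution is
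the use of the second formula for necessity, and the resulting reduction of all six
implications to Proposition \ref{prop:key}. Section \ref{sec:prelim} recalls the
definitions and Section \ref{sec:proof} contains the proof.

\section{Linear topological invariants}\label{sec:prelim}

We use the definitions of \cite{DK}. For a locally convex space $E$, let
$\mathscr U_0(E)$ consist of the absolutely convex neighborhoods of $0$ and
$\mathscr B(E)$ of the absolutely convex bounded sets.

\subsection{The condition $(\Omega)$ for Fr\'echet spaces}
A Fr\'echet space $E$ has $(\Omega)$ \cite{MV} if
\begin{gather*}
\forall U\in\mathscr U_0(E)\ \exists V\in\mathscr U_0(E)\
\forall W\in\mathscr U_0(E)\ \exists s,C>0\ \forall\varepsilon\in(0,1):\\
V\subseteq\varepsilon U+C\varepsilon^{-s}W.
\end{gather*}
Here and in all similar conditions, including those of Theorem \ref{thm:main}, it
suffices to treat small $\varepsilon$ and to obtain $C\varepsilon$ instead of
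$\varepsilon$. Indeed, one can substitute $\lambda\varepsilon$ for $\varepsilon$ with
a small fixed $\lambda>0$, and this does not affect $s$.

\subsection{The conditions $(P\Omega)$ and $\POO$ for (PLS)-spaces}
Consider a projective spectrum of (DFS)-spaces $E_n$ with linking maps
$\varrho^n_m:E_m\to E_n$, limit $E$ and projections $\varrho^n:E\to E_n$. It is
\emph{strongly reduced} if each $n$ admits $m\ge n$ with
$\varrho^n_m(E_m)\subseteq\overline{\varrho^n(E)}$. It has $(P\Omega)$ if
\begin{equation}\label{eq:def}
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists B\in\mathscr B(E_n)\
\forall M\in\mathscr B(E_m)\ \exists s>0\\
\exists K\in\mathscr B(E_k),\,C>0\ \forall\varepsilon\in(0,1):\quad
\varrho^n_m(M)\subseteq\varepsilon B+C\varepsilon^{-s}\varrho^n_k(K),
\end{gathered}
\end{equation}
and it has $\POO$ if this holds with ``$\forall s>0$'' instead of ``$\exists s>0$''.
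The (PLS)-space $E$ has one of these properties if a strongly reduced spectrum with
limit $E$ has it. The choice of that spectrum is immaterial, as any two are
equivalent \cite[Proposition 3.3.8]{W03}.

Let $\D'_P(\overline{X_n})$ be the kernel of $P(D)$ in the strong dual
$\D'(\overline{X_n})$ of $\D_{\overline{X_n}}$. With the restriction maps, these
(DFS)-spaces form a spectrum $\mathcal K$ whose limit is $\D'_P(X)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $X\neq\emptyset$. For $P=0$ both sides of each equivalence are false,
so let $P\ne0$ and $p=\deg P$. We use two classical facts about $P(D)$.
\begin{itemize}
\item There is a fundamental solution $F\in\D'(\R^d)$ of finite order $q$
\cite[Theorem 10.2.1]{H2}. We put $F_\xi=F*\delta_\xi$.
\item \emph{Malgrange's theorem} \cite{M56}, \cite[Section 10.6]{H2}. The statements
$P(D)\E(X)=\E(X)$ and $P(D)\D'(X)\supseteq\E(X)$ are both equivalent to the
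following: for each $n$ there is $m$ such that every $\varphi\in\D(X)$ with
$\supp P(-D)\varphi\subseteq\overline{X_n}$ is supported in $\overline{X_m}$.
\end{itemize}

We abbreviate the norms on $\overline{X_n}$ to $\|\cdot\|_{n,N}$ and
$\|\cdot\|^*_{n,N}$. Choose $\psi_n\in\D(X_{n+1})$ equal to $1$ near
$\overline{X_n}$, and $r_k\in(0,1)$ with $\overline{X_j}+B(0,r_k)\subseteq X_{j+1}$
for all $j\le k$. Let $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$,
where $0\le\chi\in\D(B(0,1))$ has integral $1$. Constants $C$ may change from line to
line. They depend neither on $\varepsilon$ nor on the element taken from a given set.

\subsection{The cost of approximation}
We measure regularity by H\"ormander's norms \cite[Section 10.1]{H2}
\[
|u|_t=\|\langle\cdot\rangle^t\,\widehat u\|_{L^\infty}\in[0,\infty],\qquad
u\in\mathscr S'(\R^d),\quad t\in\Z,\quad \langle\zeta\rangle=(1+|\zeta|^2)^{1/2}.
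\]
They are translation invariant. For $g\in\E'(\R^d)$ and fixed $\varphi\in\D(\R^d)$,
\begin{equation}\label{eq:rules}
|u*g|_{t+b}\le|u|_t|g|_b,\qquad |P(D)u|_{t-p}\le C|u|_t,\qquad|\varphi u|_t\le C|u|_t,
\end{equation}
the last by Peetre's inequality. For $N\in\N$ we also have
\begin{align}
|\psi_nf|_N&\le C\|f\|_{n+1,N},&|\psi_nf|_{-N}&\le C\|f\|^*_{n+1,N},\label{eq:in}\\
\|u\|_{n,N}&\le C|u|_{N+d+1},&\|u\|^*_{n,N+d+1}&\le C|u|_{-N}.\label{eq:out}
\end{align}
Here \eqref{eq:in} comes from
$\widehat{\psi_nf}(\zeta)=\langle f,\psi_ne^{-i\zeta\cdot x}\rangle$, and
\eqref{eq:out} from Fourier inversion and the integrability of
$\langle\cdot\rangle^{-d-1}$. The sets
\[
B_{n,t}=\{u\in\mathscr S'(\R^d)\,|\,|u|_t\le1,\ P(D)u=0\text{ in }X_n\}
\]
decrease in $n$ and in $t$, and \eqref{eq:rules} gives
\begin{equation}\label{eq:conv}
B_{j+1,t}*g\subseteq|g|_b\,B_{j,t+b}\qquad
\text{if }j\le k,\ g\in\E'(B(0,r_k)),\ |g|_b<\infty.
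\end{equation}

For $n\le k$, $t\in\Z$ and a subset or element $A$ of $\D'(\R^d)$, the \emph{cost}
$\sigma_{n,k}(A,t)\in[0,\infty]$ is the infimum of all $s>0$ such that
\begin{equation}\label{eq:cost}
\exists c\in\Z,\,C>0\ \forall\varepsilon\in(0,1):\quad
A\subseteq C\varepsilon B_{n,t}+C\varepsilon^{-s}B_{k,c}\quad\text{in }X_n,
\end{equation}
where ``in $X_n$'' means after restriction to $X_n$. The cost increases with $t$. It
is finite exactly when \eqref{eq:cost} holds for some $s>0$, and zero exactly when it
holds for all $s>0$.

Let $G\subseteq\E'(B(0,r_k))$ be $|\cdot|_b$-bounded and let finitely many
$A_j\subseteq\D'(\R^d)$ be given. An equality in $X_{n+1}$, convolved with an element
of $G$, remains valid in $X_n$. Hence \eqref{eq:conv} shows that
\begin{equation}\label{eq:rule}
A\subseteq\sum_jA_j*G\ \text{ in }X_n\quad\Longrightarrow\quad
\sigma_{n,k}(A,t+b)\le\max_j\sigma_{n+1,k+1}(A_j,t).
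\end{equation}
The heart of the proof consists of two applications of this rule.

\begin{proposition}\label{prop:key}
Let $n<m\le k$ and $t,b\in\Z$.
\begin{itemize}
\item[(i)] There are finitely many $\xi_j\in X\setminus\overline{X_m}$ with
\[
\sigma_{n,k}(B_{m+1,b},\,t+b-p)\le\max_j\sigma_{n+1,k+1}(F_{\xi_j},t).
\]
\item[(ii)] For every $\xi\notin X_{m+1}$,
\[
\sigma_{n,k}(F_\xi,\,t-b-q)\le\sigma_{n+1,k+1}(B_{m,b},t).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) The set $S=\supp\nabla\psi_m$ is compact in $X\setminus\overline{X_m}$. Take
finitely many $\xi_j\in S$ and $\varphi_j\in\D(B(\xi_j,r_k))$ with
$\sum_j\varphi_j=1$ near $S$. If $f\in B_{m+1,b}$, then $P(D)(\psi_mf)$ is supported
in $S$, so
\[
\psi_mf=F*P(D)(\psi_mf)=\sum_jF_{\xi_j}*g_j,\qquad
g_j=\delta_{-\xi_j}*\bigl(\varphi_jP(D)(\psi_mf)\bigr).
\]
We have $g_j\in\E'(B(0,r_k))$, and $|g_j|_{b-p}\le C$ by \eqref{eq:rules}. Since
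$f=\psi_mf$ in $X_n$, the claim follows from \eqref{eq:rule}.

(ii) Put $\tau=b+q$. There are $\mu_i,\nu_i\in\E'(B(0,r_k))$ with
\begin{equation}\label{eq:delta}
\delta=\mu_1*\nu_1+\mu_2*\nu_2,\qquad|\mu_i|_\tau<\infty,\quad|\nu_i|_{-\tau}<\infty.
\end{equation}
To see this, let $J_{\pm\tau}$ be the Bessel kernels, with Fourier transforms
$\langle\cdot\rangle^{\mp\tau}$. Outside any neighborhood of $0$ they agree with
Schwartz functions, because $x^\alpha\partial^\beta J_{\pm\tau}$ has an integrable
Fourier transform for $|\alpha|>|\beta|+|\tau|+d$. Take $\theta\in\D(B(0,r_k/2))$
equal to $1$ near $0$, and set $\mu_1=\theta J_\tau$, $\nu_1=\theta J_{-\tau}$. Their
Fourier transforms equal $\langle\cdot\rangle^{-\tau}$ and
$\langle\cdot\rangle^{\tau}$ modulo $\mathscr S(\R^d)$, so
$\omega=\delta-\mu_1*\nu_1$ lies in $\D(B(0,r_k))$. Now \eqref{eq:delta} holds with
$(\mu_2,\nu_2)=(\omega,\delta)$ if $\tau\ge0$, and with
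$(\mu_2,\nu_2)=(\delta,\omega)$ if $\tau<0$.

By \eqref{eq:in}, $f=\psi_{m+1}F_\xi$ lies in a multiple of $B_{m+1,-q}$. By
\eqref{eq:conv}, each $f*\mu_i$ then lies in a multiple of $B_{m,b}$. Since
\[
F_\xi=f=(f*\mu_1)*\nu_1+(f*\mu_2)*\nu_2\quad\text{in }X_n,
\]
the claim again follows from \eqref{eq:rule}.
\end{proof}

Next we rewrite the conditions of the theorem in this notation.

\begin{lemma}\label{lem:dict}
Condition \eqref{eq:Omega}, condition \eqref{eq:POmega}, and $(P\Omega)$ for the
spectrum $\mathcal K$ are equivalent, in this order, to
\begin{align}
&\forall n\ \exists m\ge n,\,t\in\Z\ \forall k\ge m,\,
\xi\in X\setminus\overline{X_m}:&&\sigma_{n,k}(F_\xi,t)<\infty,\label{eq:A}\\
&\forall n\ \exists m\ge n\ \forall k\ge m,\,t\in\Z,\,
\xi\in X\setminus\overline{X_m}:&&\sigma_{n,k}(F_\xi,t)<\infty,\label{eq:B}\\
&\forall n\ \exists m\ge n\ \forall k\ge m\ \exists t\in\Z\ \forall b\in\Z:
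&&\sigma_{n,k}(B_{m,b},t)<\infty.\label{eq:K}
\end{align}
The condition in Theorem \ref{thm:main}(c) and $\POO$ for $\mathcal K$ are equivalent
to \eqref{eq:B} and \eqref{eq:K}, respectively, with ``$=0$'' in place of
``$<\infty$''.
\end{lemma}

\begin{proof}
Let $E=E_{\xi,\varepsilon}$ be as in \eqref{eq:Omega} or \eqref{eq:POmega} for the
indices $n+1$ and $k+1$. By \eqref{eq:in},
\[
F_\xi=\psi_nE+\psi_k(F_\xi-E)\in
C\varepsilon B_{n,t}+C\varepsilon^{-s}B_{k,-\max\{K,q\}}\quad\text{in }X_n,
\]
with $t=-N$ in the first case and $t=N$ in the second. Conversely, let $F_\xi=g+h$ in
$X_{n+1}$ with $g\in C\varepsilon B_{n+1,t}$ and $h\in C\varepsilon^{-s}B_{k,c}$. Then
$E=F_\xi-h$ solves $P(D)E=\delta_\xi$ in $X_k$ and equals $g$ in $X_{n+1}$. With
$K=\max\{q,|c|+d+1\}$, \eqref{eq:out} yields the bounds of \eqref{eq:Omega} for
$N=|t|+d+1$, and those of \eqref{eq:POmega} if we take $t=N+d+1$.

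We turn to $\mathcal K$. By \eqref{eq:out}, restriction maps $B_{j+1,t}$ onto a member
of $\mathscr B(\D'_P(\overline{X_j}))$. A bounded subset of
$\D'_P(\overline{X_{j+1}})$ is bounded for some $\|\cdot\|^*_{j+1,N}$, so by
\eqref{eq:in} multiplication by $\psi_j$ maps it into a multiple of $B_{j,-N}$.
Neither map changes anything near $\overline{X_j}$. Using them for $j=n,m,k$, we see
that each of \eqref{eq:def} and \eqref{eq:K} for the triple $(n+1,m,k+1)$ implies the
other for $(n,m+1,k)$.

No step has changed $s$, which proves the last assertion.
\end{proof}

The following qualitative fact lets us pass from local to global solutions.

\begin{lemma}\label{lem:runge}
Let $P(D)$ be surjective on $\E(X)$. For all $n,N\in\N$ there is $m>n$ such that each
$f\in C^N(\R^d)$ with $P(D)f=0$ in $X_m$ is a $\|\cdot\|_{n,N}$-limit of elements of
$\E_P(X)$. Moreover, $\mathcal K$ is strongly reduced.
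\end{lemma}

\begin{proof}
By the open mapping theorem, $P(D)\{u\in\E(X)\,|\,\|u\|_{n,N}\le1\}$ is a
neighborhood of $0$. So, for some $m>n$, it contains the subspace of all functions
vanishing in $X_{m-1}$. Let $f\in\D'(\R^d)$ satisfy $P(D)f=0$ in $X_m$. For small
$\eta>0$ the function $P(D)(f*\chi_\eta)$ lies in this subspace, so it equals
$P(D)u_\eta$ for some $u_\eta\in\E(X)$ with $\|u_\eta\|_{n,N}\le\eta$. As $\eta\to0$,
the functions $f*\chi_\eta-u_\eta\in\E_P(X)$ tend to $f$ in $\D'(\overline{X_n})$,
and also in $\|\cdot\|_{n,N}$ if $f\in C^N(\R^d)$. For the second assertion, apply
this to $\psi_mf$ with $f\in\D'_P(\overline{X_{m+1}})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

\subsubsection*{Sufficiency of \eqref{eq:Omega}}
Given $n$, take $m,N$ from \eqref{eq:Omega}. Let $\varphi\in\D(X_k)$, $k\ge m$, with
$\supp P(-D)\varphi\subseteq\overline{X_n}$. For $\xi\in X\setminus\overline{X_m}$
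and all $\varepsilon\in(0,1)$,
\[
|\varphi(\xi)|=|\langle E_{\xi,\varepsilon},P(-D)\varphi\rangle|
\le\varepsilon\|P(-D)\varphi\|_{n,N}.
\]
Thus $\supp\varphi\subseteq\overline{X_m}$, and $P(D)$ is surjective on $\E(X)$ by
Malgrange's theorem.

To prove $(\Omega)$, let $n,N\in\N$ be arbitrary and put $a=N+d+1$. By \eqref{eq:A}
for $n+2$ and Proposition \ref{prop:key}(i) with $b$ large, there are $m>n$ and $b>a$
such that $\sigma_{n+1,l}(B_{m,b},a)<\infty$ for all $l\ge m$. By \eqref{eq:in},
$V=\{f\in\E_P(X)\,|\,|\psi_mf|_b\le1\}$ is a neighborhood of $0$. Given $k\ge n$ and
$K\ge N$, let $l\ge m$ be an index provided by Lemma \ref{lem:runge} for $(k,K)$.
There are $s>0$ and $c\le0$ such that for all $f\in V$ and $\varepsilon\in(0,r_l)$
\[
\psi_mf=g+h\ \text{ in }X_{n+1},\qquad g\in C\varepsilon B_{n+1,a},\quad
h\in C\varepsilon^{-s}B_{l+1,c}.
\]
Then $f-h*\chi_\varepsilon=(\psi_mf)*(\delta-\chi_\varepsilon)+g*\chi_\varepsilon$
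near $\overline{X_n}$. From
$\widehat{\chi_\varepsilon}(\zeta)=\widehat\chi(\varepsilon\zeta)$ we read off
$|\delta-\chi_\varepsilon|_{-1}\le\varepsilon$ and
$|\chi_\varepsilon|_j\le|\chi|_j\,\varepsilon^{-j}$ for $j\ge0$. So \eqref{eq:rules}
and \eqref{eq:out} give
\[
\|f-h*\chi_\varepsilon\|_{n,N}\le C\varepsilon,\qquad
\|h*\chi_\varepsilon\|_{k,K}\le C\varepsilon^{-s-(K+d+1-c)}.
\]
The smooth function $h*\chi_\varepsilon$ is a zero solution in $X_l$, so some
$w\in\E_P(X)$ satisfies $\|w-h*\chi_\varepsilon\|_{k,K}\le\varepsilon$. Both estimates
then hold for $w$ in place of $h*\chi_\varepsilon$, and $f=(f-w)+w$ is the
decomposition required by $(\Omega)$.\qed

\subsubsection*{Necessity of \eqref{eq:Omega}}
Let $n\in\N$ and write $U_j=\{u\in\E_P(X)\,|\,\|u\|_{j+1,0}\le1\}$. By $(\Omega)$,
there are $l>n$ and $L\in\N$ such that each $k$ admits $s,C>0$ with
\[
\{v\in\E_P(X)\,|\,\|v\|_{l,L}\le1\}\subseteq C\varepsilon U_n+C\varepsilon^{-s}U_k,
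\qquad\varepsilon\in(0,1).
\]
Take $m$ from Lemma \ref{lem:runge} for $(l,L)$, put $b=L+d+1$, and let $k\ge m$. Each
$f\in B_{m,b}$ is of class $C^L$ with $\|f\|_{l,L}\le C$. Choose $v\in\E_P(X)$ with
$\|f-v\|_{l,L}\le\varepsilon$. Decomposing $v$, we find $w\in C\varepsilon^{-s}U_k$
with $\|f-w\|_{n+1,0}\le C\varepsilon$. By \eqref{eq:in},
\[
f=\psi_n(f-w)+\psi_kw\in C\varepsilon B_{n,0}+C\varepsilon^{-s}B_{k,0}
\quad\text{in }X_n.
\]
Hence for each $n$ there are $m>n$ and $b$ with $\sigma_{n,k}(B_{m,b},0)<\infty$ for
all $k\ge m$. Use this for $n+1$. Proposition \ref{prop:key}(ii) then gives
\eqref{eq:A}, with $m+1$ in place of $m$ and $t=-b-q$.\qed

\subsection{Proof of Theorem \ref{thm:main}(b) and (c)}
If $P(D)$ is surjective on $\D'(X)$, it is surjective on $\E(X)$ by Malgrange's
theorem, so $\mathcal K$ is strongly reduced by Lemma \ref{lem:runge}. In that case
$\D'_P(X)$ has $(P\Omega)$ or $\POO$ exactly when $\mathcal K$ does. By Lemma
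\ref{lem:dict}, part (b) will follow once we show that \eqref{eq:B} is equivalent to
\eqref{eq:K} and implies surjectivity. The equivalence uses only the inequalities of
Proposition \ref{prop:key}, so the same lines with ``$=0$'' for ``$<\infty$'' prove (c).

\subsubsection*{Sufficiency of \eqref{eq:POmega}}
By \eqref{eq:B} for $n+1$ and Proposition \ref{prop:key}(i) with $t=p-b$, each $n$
admits $m_n>n$ such that
\begin{equation}\label{eq:K0}
\sigma_{n,k}(B_{m_n,b},0)<\infty\qquad\text{for all }k\ge m_n,\ b\in\Z.
\end{equation}
This proves \eqref{eq:K}.

For surjectivity we may assume that $(m_n)$ increases. Let $g\in\D'(X)$. Then
$v_n=F*(\psi_{m_n}g)$ solves $P(D)v_n=g$ in $X_{m_n}$. Put $u_0=v_0$, and suppose that
$u_n\in\D'(\R^d)$ solves $P(D)u_n=g$ in $X_{m_n}$. Having compact support,
$\psi_{m_n}(v_{n+1}-u_n)$ lies in a multiple of some $B_{m_n,b}$. By \eqref{eq:K0},
\[
v_{n+1}-u_n=w_n+h_n\ \text{ in }X_n,\qquad|w_n|_0\le2^{-n},\quad
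P(D)h_n=0\text{ in }X_{m_{n+1}}.
\]
So $u_{n+1}=v_{n+1}-h_n$ solves the equation in $X_{m_{n+1}}$, and $u_{n+1}-u_n=w_n$
in $X_n$. The sequence $(u_n)$ therefore converges in $\D'(X)$, and its limit $u$
satisfies $P(D)u=g$.\qed

\subsubsection*{Necessity of \eqref{eq:POmega}}
Given $n$, take $m$ from \eqref{eq:K} for $n+1$. For each $k>m$ there is $t_0\in\Z$
such that $\sigma_{n+1,k+1}(B_{m,b},t_0)<\infty$ for all $b\in\Z$. Let $t\in\Z$ and
$\xi\in X\setminus\overline{X_{m+1}}$. Proposition \ref{prop:key}(ii) with
$b=t_0-t-q$ gives
\[
\sigma_{n,k}(F_\xi,t)\le\sigma_{n+1,k+1}(B_{m,b},t_0)<\infty.
\]
This is \eqref{eq:B} with $m+1$ in place of $m$.\qed

\end{document}
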